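\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\OO}{{\mathcal O}}

\begin{document}
\title{Log Canonical Inversion of Adjunction via Injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short proof, on a log resolution and without the
minimal model program, of Hacon's inversion of adjunction for log canonical
centers of arbitrary codimension.
\end{abstract}
\maketitle

Many arguments in birational geometry proceed by induction on the dimension,
and so one needs to detect the singularities of a variety from data on a
subvariety. We work over an algebraically closed field $k$ of characteristic
$0$. By a {\it pair} $(X,\Delta)$ we mean a normal variety $X$ with a
$\Q$-divisor $\Delta\geq 0$ for which $K_X+\Delta$ is $\Q$-Cartier. Given a
log resolution $\mu:Y\to X$, which we always take to be projective, define
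$\Delta_Y=\sum b_iB_i$ by
$$K_Y+\Delta_Y=\mu^*(K_X+\Delta),\qquad \mu_*\Delta_Y=\Delta .$$
The pair is {\it log canonical} at $x\in X$ if no $B_i$ with $b_i>1$ meets
$\mu^{-1}(x)$. When $\Delta$ is allowed to have negative coefficients, the
same condition defines {\it sub-log canonical} singularities.

If $V$ is a component of $\Delta$ of coefficient $1$, then $K_X+\Delta$
restricts to $K_{V^\nu}+{\rm Diff}(\Delta-V)$ on the normalization $V^\nu$.
Inversion of adjunction asks how much this restriction knows about
$(X,\Delta)$. If it is klt, then $(X,\Delta)$ is plt near $V$ by the
connectedness theorem of Shokurov and Koll\'ar
(cf. \cite[17.4, 17.6]{Kollar92}). If it is log canonical, then so is
$(X,\Delta)$ near $V$ by a theorem of Kawakita \cite{Kawakita07}. His proof
constructs an infinite sequence of ideals, each on a new resolution, and
concludes with Zariski's subspace theorem and the Artin--Rees lemma. Hacon
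\cite{Hacon14} extended the result to log canonical centers of any
codimension, by passing to a dlt model and running a possibly infinite minimal
model program with scaling. The later treatments of Fujino and Hashizume
(\cite[5.4]{FH23a} and \cite{FH23b}), which allow real coefficients and give
more precise statements, also rely on the minimal model program, as does
Fujino's proof of the divisorial case for analytic spaces \cite{Fujino24}.

In this note we prove Hacon's theorem by lifting one section on one log
resolution. The lift is a regular function which equals $0$ on the given
center and $1$ on the locus where the pair is not log canonical, so these two
sets are disjoint. There are no dlt models, flips or sequences of ideals. In
place of Kawamata--Viehweg vanishing we use Ambro's form of the
Esnault--Viehweg injectivity theorem. This is a statement about normal
crossing divisors on smooth varieties, and at the end of the note we recall
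its short derivation from Hodge theory.

The closest earlier argument is due to Ambro \cite[6.2, 6.3]{Ambro14}, who
used injectivity to lift sections from the non-log canonical locus and to show
that, on a proper log Calabi--Yau variety, this locus is connected and meets
every log canonical center (see also \cite[\S 5, \S 6]{Fujino17}). The idea of
lifting from the non-log canonical locus is his. What we add is that this
idea, applied locally over $X$ to a divisor lying over the center, proves
inversion of adjunction. We round $\Delta_Y$ as in the definition of the
maximal non-lc ideal of Fujino, Schwede and Takagi \cite[7.1]{FST11}, and we
dispose of its negative part as in the proof of the connectedness theorem.

The statement requires the following definitions from \cite{Hacon14}. Let
$V\subset X$ be a {\it log canonical center} of $(X,\Delta)$. Thus
$(X,\Delta)$ is log canonical at the generic point of $V$, and on some log
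resolution there is a component $S$ of $\Delta_Y$ of coefficient $1$ with
$\mu(S)=V$. Fix any such $S$ and put $\Delta_S=(\Delta_Y-S)|_S$. Let $W\to V$
be a proper birational morphism with $W$ normal. After passing to a higher log
resolution, the induced map $\bar\mu:S\to W$ is a morphism, and for a prime
divisor $P\subset W$ with generic point $\eta_P$ we set
$$t_P=\sup\{\tau \mid (S,\Delta_S+\tau\bar\mu^*P)
\text{ is sub-log canonical over }\eta_P\}.$$
Passing to a higher resolution replaces $K_S+\Delta_S$ by its pull-back, so it
does not affect $t_P$. Neither does replacing $P$ by its strict transform on a
higher model of $W$. The divisors ${\bf B}_W=\sum(1-t_P)P$ form a
{\bf b}-divisor ${\bf B}={\bf B}(V;X,\Delta)$, and $(V^\nu,{\bf B})$ is called
{\it log canonical} if $t_P\geq 0$ for all $P$ on all sufficiently high models
$W$, or equivalently on all models $W$. By \cite[1.2]{FH22}, ${\bf B}$ does
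not depend on $S$. We do not need this, since our proof applies to each $S$
separately.

We will use two known facts, whose proofs are recalled after that of the
theorem.
\begin{enumerate}
\item (Injectivity; \cite[2.3]{Ambro14} and, in the relative setting,
\cite[6.1]{Fujino17}.) Let $Y$ be a smooth variety, projective over an affine
variety $X$, and let $\Theta$ be a $\Q$-divisor on $Y$ with simple normal
crossings support and coefficients in $[0,1]$. Let $L$ and $N$ be integral
divisors such that $L\sim_\Q K_Y+\Theta$, $N\geq 0$ and
${\rm Supp}\,N\subset{\rm Supp}\,\Theta$. Then the natural map
$$H^1(Y,\OO_Y(L))\to H^1(Y,\OO_Y(L+N))$$
is injective.
\item (Zariski; cf. \cite[2.45]{KM98}.) Let $S\to V$ be a dominant morphism of
varieties with $S$ smooth, and let $F\subset S$ be a prime divisor that does
not dominate $V$. Then there is a projective birational morphism $W\to V$,
with $W$ normal, such that $S\dashrightarrow W$ maps the generic point of $F$
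to the generic point of a prime divisor.
\end{enumerate}

The following is the main theorem of \cite{Hacon14}. The assumption made
there, that the coefficients of $\Delta$ are at most $1$, will not be needed.

\begin{thm} For any pair $(X,\Delta)$ and any log canonical center $V$ of
$(X,\Delta)$, the pair is log canonical near $V$ if and only if
$(V^\nu,{\bf B}(V;X,\Delta))$ is log canonical.
\end{thm}

\begin{proof} Fix a log resolution $\mu:Y\to X$ on which $S$ appears, and let
$$N=\sum_{b_i>1}(\lceil b_i\rceil-1)B_i,\qquad
A=\sum_{b_i<0}\lceil -b_i\rceil B_i .$$
No two of the effective divisors $S$, $N$, $A$ have a common component, and
$A$ is $\mu$-exceptional because $\Delta\geq 0$. The pair $(X,\Delta)$ fails
to be log canonical exactly along the closed set $\mu(N)$.

We first check that $(V^\nu,{\bf B})$ is log canonical if and only if
$S\cap N=\emptyset$. The divisor $\Delta_S$ has simple normal crossings
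support, and its coefficients are the $b_i$ for which $B_i\neq S$ meets $S$.
So if $S\cap N=\emptyset$, then $(S,\Delta_S)$ is sub-log canonical and every
$t_P\geq 0$. Otherwise $\Delta_S$ has a component $F\subset S\cap N$ of
coefficient $b>1$. As $V\not\subset\mu(N)$, the divisor $F$ does not dominate
$V$, and by (2) it dominates a prime divisor $P$ on some model $W$. If $m>0$
is the order along $F$ of a local equation of $P$ at $\eta_P$, then
$t_P\leq(1-b)/m<0$.

Thus the theorem asserts that
$$S\cap N=\emptyset\quad\Longleftrightarrow\quad V\cap\mu(N)=\emptyset .$$
The implication from right to left is clear, so assume that
$S\cap N=\emptyset$. The conclusion is local on $X$, and hence we may assume
that $X$ is affine and $K_X+\Delta\sim_\Q 0$. Let
$$\Theta=\Delta_Y+A-S-N,\qquad\text{so that}\qquad A-S-N\sim_\Q K_Y+\Theta .$$
The coefficient of $S$ in $\Theta$ is $0$, and that of $B_i\neq S$ is
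$$\begin{cases}
b_i+\lceil -b_i\rceil\in[0,1) & \text{if } b_i<0,\\
b_i\in[0,1] & \text{if } 0\leq b_i\leq 1,\\
b_i+1-\lceil b_i\rceil\in(0,1] & \text{if } b_i>1.
\end{cases}$$
The last line shows that ${\rm Supp}\,N\subset{\rm Supp}\,\Theta$. By (1), the
inclusion in the exact sequence
$$0\to\OO_Y(A-S-N)\to\OO_Y(A-S)\to\OO_N(A-S)\to 0$$
induces an injection on $H^1$, and so
$$H^0(Y,\OO_Y(A-S))\to H^0(N,\OO_N(A-S))$$
is surjective. The constant function $1$ is a section of $\OO_Y(A-S)$ on the
open set $Y\setminus S$, which contains $N$. Let $f\in H^0(Y,\OO_Y(A-S))$ be a
lift of its restriction to $N$.

As a rational function on $Y$, $f$ has poles only along $A$. Since $A$ is
exceptional and $X$ is normal, $f$ is a regular function on $X$. Its pull-back
vanishes along $S$, so $f=0$ on $V$. Over $Y\setminus S$, the function $f-1$
is a section of $\OO_Y(A-N)$. It therefore vanishes along every component of
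$N$, so $f=1$ on $\mu(N)$. Hence $V\cap\mu(N)=\emptyset$.
\end{proof}

When $V$ is a divisor, $K_S+\Delta_S$ is the pull-back of
$K_{V^\nu}+{\rm Diff}(\Delta-V)$, so the last two paragraphs by themselves
prove Kawakita's theorem for $\Q$-divisors. We finish by recalling why (1) and
(2) hold. Neither argument is new.

\begin{proof}[Proof of {\rm (1)}] Suppose first that $Y$ is projective, of
dimension $n$. We follow \cite[5.1]{EV92} and \cite[\S 2]{Ambro14}. Let $D$ be
the reduced divisor ${\rm Supp}\,\Theta$, let $U=Y\setminus D$ and let
$M=\OO_Y(L-K_Y-D)$. The coefficients of $D-\Theta$ lie in $[0,1)$, and
$M^{-r}\cong\OO_Y(r(D-\Theta))$ for some integer $r\geq 2$. In this situation
$M$ has an integrable connection with logarithmic poles along $D$, whose
residues are the coefficients of $D-\Theta$, and the spectral sequence
$$E_1^{p,q}=H^q(Y,\Omega^p_Y(\log D)\otimes M)\ \Longrightarrow\
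\mathbb H^{p+q}(Y,\Omega^\bullet_Y(\log D)\otimes M)$$
degenerates at $E_1$. This is Deligne's degeneration theorem applied to a
cyclic cover \cite[3.2]{EV92}. The last term of the complex is
$\Omega^n_Y(\log D)\otimes M=\OO_Y(L)$, so the first of the maps
$$H^1(Y,\OO_Y(L))\to\mathbb H^{n+1}(Y,\Omega^\bullet_Y(\log D)\otimes M)
\to\mathbb H^{n+1}(U,\Omega^\bullet_U\otimes M)$$
is injective. The second is an isomorphism because no residue is a positive
integer \cite[2.9, 2.10]{EV92}. Their composition factors through the
restriction $H^1(Y,\OO_Y(L))\to H^1(U,\OO_U(L))$, which is therefore
injective. Since $N\cap U=\emptyset$, this restriction in turn factors through
$H^1(Y,\OO_Y(L+N))$, and the claim follows.

In general, take the closure $\bar X$ of $X\subset\mathbb A^e$ in
$\mathbb P^e$, and extend $Y\to X$ to a morphism $\bar Y\to\bar X$ with
$\bar Y$ smooth and projective. The pull-back $H$ of the hyperplane at
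infinity is a base point free divisor with support $\bar Y\setminus Y$. Let
$\bar\Theta$ and $\bar N$ be the closures of $\Theta$ and $N$. We may assume
that $\bar\Theta+H$ has simple normal crossings support. Write
$L=K_Y+\Theta+\frac 1r{\rm div}_Y(\varphi)$ with $\varphi\in k(Y)^*$, and put
$$G=K_{\bar Y}+\bar\Theta+\tfrac 1r{\rm div}_{\bar Y}(\varphi),\qquad
\bar L=\lceil G\rceil .$$
Then $\bar L|_Y=L$, and $\bar L-G$ is supported on $H$ with coefficients in
$[0,1)$. For $m\geq 1$ and general $H_m\in|mH|$ we have
$$\bar L+mH\sim_\Q K_{\bar Y}+\bar\Theta+(\bar L-G)+H_m .$$
By Bertini's theorem the projective case applies, and shows that
$$H^1(\bar Y,\OO_{\bar Y}(\bar L+mH))\to
H^1(\bar Y,\OO_{\bar Y}(\bar L+\bar N+mH))$$
is injective. Cohomology commutes with direct limits and the inclusion
$Y\subset\bar Y$ is an affine morphism, so the direct limit of these
injections as $m\to\infty$ is the map in (1).
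\end{proof}

\begin{proof}[Proof of {\rm (2)}] Let $d=\dim V$, and let $\kappa\subset k(F)$
be the residue field of the valuation ring $R=\OO_{S,F}\cap k(V)$. Elements of
$\OO_{S,F}$ whose residues are algebraically independent over $\kappa$ are
algebraically independent over $k(V)$: given a relation, divide it by a
coefficient of least valuation and restrict to $F$. Hence
${\rm tr.deg}_\kappa\,k(F)\leq\dim S-d$, that is,
${\rm tr.deg}_k\,\kappa\geq d-1$. Choose $u_1,\ldots,u_{d-1}\in R$ with
residues algebraically independent over $k$, and let $W$ be the normalization
of the closure of the graph of
$(u_1,\ldots,u_{d-1}):V\dashrightarrow(\mathbb P^1)^{d-1}$. The closure of the
image of $F$ in $W$ dominates $(\mathbb P^1)^{d-1}$ but not $V$, so it is a
divisor.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ambro14} F. Ambro, {\it An injectivity theorem}, Compos. Math.
{\bf 150} (2014), 999--1023; arXiv:1209.6134.

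\bibitem{EV92} H. Esnault and E. Viehweg, {\it Lectures on vanishing
theorems}, DMV Seminar {\bf 20}, Birkh\"auser, 1992.

\bibitem{Fujino17} O. Fujino, {\it Injectivity theorems}, Adv. Stud. Pure
Math. {\bf 74} (2017), 131--157; arXiv:1303.2404.

\bibitem{Fujino24} O. Fujino, {\it Log canonical inversion of adjunction},
Proc. Japan Acad. Ser. A Math. Sci. {\bf 100} (2024), 7--11.

\bibitem{FH22} O. Fujino and K. Hashizume, {\it On inversion of adjunction},
Proc. Japan Acad. Ser. A Math. Sci. {\bf 98} (2022), 13--18.

\bibitem{FH23a} O. Fujino and K. Hashizume, {\it Existence of log canonical
modifications and its applications}, Eur. J. Math. {\bf 9} (2023);
arXiv:2103.01417.

\bibitem{FH23b} O. Fujino and K. Hashizume, {\it Adjunction and inversion of
adjunction}, Nagoya Math. J. {\bf 249} (2023), 119--147; arXiv:2105.14531.

\bibitem{FST11} O. Fujino, K. Schwede and S. Takagi, {\it Supplements to
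non-lc ideal sheaves}, RIMS K\^oky\^uroku Bessatsu {\bf B24} (2011), 1--46;
arXiv:1004.5170.

\bibitem{Hacon14} C. D. Hacon, {\it On the log canonical inversion of
adjunction}, Proc. Edinb. Math. Soc. (2) {\bf 57} (2014), 139--143;
arXiv:1202.0491.

\bibitem{Kawakita07} M. Kawakita, {\it Inversion of adjunction on log
canonicity}, Invent. Math. {\bf 167} (2007), 129--133.

\bibitem{Kollar92} J. Koll\'ar et al., {\it Flips and abundance for algebraic
threefolds}, Ast\'erisque {\bf 211} (1992).

\bibitem{KM98} J. Koll\'ar and S. Mori, {\it Birational geometry of algebraic
varieties}, Cambridge Tracts in Mathematics {\bf 134}, Cambridge University
Press, 1998.

\end{thebibliography}
\end{document}
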